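\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\oX}{{\overline X}}
\newcommand{\oZ}{{\overline Z}}
\newcommand{\ii}{{\mathbf i}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Th}{Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Motivic integral and volume of K3 surfaces]{Motivic integral of K3 surfaces and the volume of the nearby fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Stewart--Vologodsky formula for the motivic integral of a K3 surface over $\bC((t))$ with strictly semi-stable reduction. The main task is to recover the combinatorics of a Kulikov model from the integral monodromy. We do this for both types of degeneration at once, by applying the Riemann--Roch theorem to the components of the special fiber and by computing the volume of the nearby fiber in two ways.
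\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Stewart--Vologodsky formula.}
Let $R=\bC[[t]]$, $K=\bC((t))$, and let $X$ be a smooth projective K3 surface over $K$. Choose a nonzero regular $2$-form on $X$ and a weak N\'eron model of $X$, for instance the smooth locus of a regular proper model (\cite{blr}, \S 3.1, Prop.~2). Let $V_i^\circ$ be the components of the special fiber of the weak N\'eron model, and let $m_i$ be the order of the form along $V_i^\circ$. By a theorem of Loeser and Sebag (\cite{ls}, Theorem 4.4.1), the element
\begin{equation}\label{def}
\int_X=\sum_i\,[V_i^\circ]\,\bL^{\min_j m_j-m_i}\ \in\ K_0(Var_\bC)[\bL^{-1}],\qquad \bL=[\bA^1],
\end{equation}
depends only on $X$. It is called the motivic integral of $X$.

Suppose that $X$ has a strictly semi-stable model, {\it i.e.}, a regular proper flat model over $R$ whose special fiber is a reduced divisor with strict normal crossings. Then the monodromy $T$ of the limit mixed Hodge structure $H^2(\lim X)=(H,W,F)$ is unipotent. Here $H$ denotes the integral lattice. Put $N=\log T$ and $W_j^\bZ=W_j\cap H$, and let $r_j$ be the order of the cokernel of
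$$N^j:\ W^\bZ_{2+j}/W^\bZ_{1+j}\to W^\bZ_{2-j}/W^\bZ_{1-j}.$$
We use $r_j$ only when $N^{j+1}=0$, in which case $N^j=(T-1)^j$ is visibly integral. The following is the main result of Stewart and Vologodsky (\cite{sv}, Theorem 1).\footnote{The class $\bL^n$ is denoted by $\bZ(-n)$ in {\it loc.\ cit.}}

\begin{Th}\label{main}
Suppose that $X$ has a strictly semi-stable model and that $N\neq0$. Then the least integer $s$ with $N^s=0$ equals $2$ or $3$. Let $X_e$ be the base change of $X$ to an extension of $K$ of degree $e$.
\begin{enumerate}[(a)]
\item For $s=2$, let $E(X)$ be the elliptic curve attached to the Hodge structure $W_1^\bZ$ of weight $1$. Then
$$\int_{X_e}=2-(e\sqrt{r_1}+1)[E(X)]+20\,\bL+(e\sqrt{r_1}-1)[E(X)]\,\bL+2\,\bL^2.$$
\item For $s=3$, we have
$$\int_{X_e}=\Bigl(\frac{e^2r_2}{2}+2\Bigr)(1+\bL^2)+(20-e^2r_2)\,\bL.$$
\end{enumerate}
\end{Th}

\subsection{Kulikov models and the integral monodromy.}
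The motivic integral is the class of the smooth locus of the special fiber $Y$ of a Kulikov model. This class is easy to write down in terms of the double curves and triple points of $Y$. The substance of Theorem \ref{main} is that $Y$ has $\sqrt{r_1}$ double curves, isomorphic to $E(X)$, if $s=2$, and $r_2$ triple points if $s=3$.

For $s=2$, Stewart and Vologodsky pass to the special models of Friedman (\cite{fr}, Theorem 2.2). They construct the weight spectral sequence over $\bZ$ by means of perverse sheaves, prove that it degenerates, and apply the Picard--Lefschetz formula. For $s=3$ they quote the count of triple points from Friedman and Scattone (\cite{fs}, Prop.~7.1). The recent account of these facts by Alexeev and Engel (\cite{ae}, \S 3) also rests on \cite{fr} and \cite{fs}.

The proof below uses none of these results, nor the Clemens--Schmid theorem, and it works on an arbitrary Kulikov model. It shares with \cite{sv} the foundations collected in \S\ref{prel}: the basic properties of limit Hodge structures and motivic integrals, Artin approximation, and the Kulikov--Persson--Pinkham theorem.

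\subsection{Vanishing cycles and the volume.}
The proof has two steps. In \S\ref{van} we show that $W_1^\bZ$ is generated by tubes around loops in the double locus. The delicate point is that the tubes span a saturated lattice. If they did not, we would obtain a fractional divisor supported on $Y$ and, from it, a line bundle on each component of $Y$. The Euler characteristics of these bundles add up to $2$, while Serre duality shows that none of them is positive.

In \S\ref{mot} we find the leading term of $\int_{X_t}\omega_t\wedge\overline\omega_t$ as $t\to0$, where $\omega_t$ is a holomorphic $2$-form on the nearby fiber. In local coordinates this term counts the deepest strata of $Y$. By the nilpotent orbit theorem it measures $N^{s-1}$. Equating the two expressions gives $r_{s-1}$.

Several ingredients have appeared before. A dual form of Lemma \ref{key} was proven by Esnault and Wittenberg (\cite{ew}, Prop.~5.4), with type III models taken in minus-one form. The propagation from a component to its neighbors (Step 3 of our proof) follows their argument; the Riemann--Roch count is what makes a normal form unnecessary. The two topological exact sequences in Proposition \ref{tubes} are those underlying the Clemens--Schmid sequence (\cite{cl}); they are used integrally in \cite{agz}. The asymptotic formula for the volume is well known (\cite{ks}, \S 3.1; \cite{clt}; \cite{bj}, Theorem A), and so is its relation to nilpotent orbits (see the introduction to \cite{bj}). Here we use its leading constant to determine the integral monodromy.

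\section{Preliminaries.}\label{prel}

\subsection{Reduction to a family over a curve.}
The limit mixed Hodge structure over $K$ is defined in terms of the log special fiber of any regular projective model whose reduced special fiber has strict normal crossings (\cite{sv}, \S 2.2, following \cite{ikn}). We need only three formal properties of the definition. It depends only on the model modulo $t^2$.\footnote{So does the log special fiber: if $x$ divides $t$, then $ux$ modulo $t^2$ determines $u$ modulo $t$.} For a family over a complex curve it agrees with Schmid's limit. A base change of degree $e$ preserves $(H,W,F)$ and replaces $N$ by $eN$.

The following reduction is also the first step in \cite{sv}.

\begin{lm}\label{approx}
There are a smooth complex curve $C$, a point $0\in C$ with local coordinate $t$, and a proper strictly semi-stable family over $C$, smooth and projective over $C-0$, whose fiber over $K$ is a K3 surface with the same motivic integral and the same $(H,W,F,T)$ as $X$.
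\end{lm}

\begin{proof}
Let $\oX$ be a strictly semi-stable model, and let $\oZ$ be a projective model as above. (If $\oX$ is projective, take $\oZ=\oX$.) Both descend, together with the identification of their generic fibers, to a finitely generated $\bC[t]$-subalgebra $A\subset R$. For large $A$ the descended schemes are flat and proper, the second is projective, and over $A[t^{-1}]$ they form a smooth family of K3 surfaces. By Artin approximation (\cite{ar1}, Theorem 1.10), the inclusion $A\subset R$ is congruent modulo $t^2$ to a $\bC[t]$-homomorphism from $A$ to the henselization of $\bC[t]$ at $0$. Pulling back, we obtain families $\oX'$, $\oZ'$ over an \'etale neighborhood $C$ of $0\in\bA^1$ which agree with $\oX$, $\oZ$ modulo $t^2$. They are regular, since tangent spaces at points of the special fiber are determined modulo $t^2$. The limit mixed Hodge structure is therefore unchanged.

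The models $\oX$ and $\oX'$ have the same special fiber $\sum V_i$. Let $m_i$ and $m_i'$ be their multiplicities in (\ref{def}). Put
\begin{equation}\label{double}
D_{ij}=V_i\cap V_j\quad(j\ne i),\qquad D_i=\sum_{j\neq i}D_{ij}.
\end{equation}
Adjunction gives $K_{V_i}+D_i\sim\sum_{j\ne i}(m_j-m_i)D_{ij}$, and likewise for the $m'_i$. Hence the numbers $d_i=m_i-m_i'$ satisfy $\sum_{j\ne i}(d_j-d_i)D_{ij}\sim0$ on $V_i$. If $d_i$ is minimal, this divisor is effective and so is zero. As the special fiber is connected, all the $d_i$ are equal, and the two sums (\ref{def}) coincide.
\end{proof}

\subsection{The limit mixed Hodge structure of a K3 surface.}\label{lmhs}
Consider a family as in Lemma \ref{approx}. We identify $H$ with the unimodular lattice $H^2(X_t,\bZ)$ for all small real $t=e^{-2\pi y}$. The cup product is denoted by a dot, and $\ii=\sqrt{-1}$. The operator $N$ is skew-adjoint, $W$ is its weight filtration centered at $2$, and $W_1^\perp=W_2$. Put
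$$I=W_1^\bZ.$$
Since $h^{2,0}=1$ and $N\ne0$, Schmid's theorems (\cite{sch}, Theorems 4.9 and 6.16) take the following form.
\begin{enumerate}[(S1)]
\item As $y\to\infty$, the line $e^{-\ii yN}H^{2,0}(X_t)$ tends to $F^2$. Moreover, $F^1=(F^2)^\perp$.
\item Either $s=2$, $W_0=0$, $W_3=H_\bQ$ and $I$ has rank $2$; or $s=3$, $W_0=W_1$ and $I$ has rank $1$. In both cases $W_2/W_1$ has type $(1,1)$, so $F^2$ is not orthogonal to $I$.
\item Let $h$ be the class of a polarization of the family. The cup product is definite on the image of $\Ker N\cap h^\perp\subset W_2$ in $W_2/W_1$. Thus every isotropic vector of $H$ in $\Ker N\cap h^\perp$ belongs to $I$.
\end{enumerate}
By (S2) we have
\begin{equation}\label{index}
r_{s-1}=[I:N^{s-1}H],
\end{equation}
and a base change of degree $e$ multiplies this number by $e^2$. The surface $X_e$ again has a strictly semi-stable model (\cite{sa}, Lemma 1.11). So it suffices to prove Theorem \ref{main} for $e=1$. By Lemma \ref{approx}, we may then assume that $X$ comes from a family over a curve.

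\subsection{Kulikov model.}
We restrict the family to a small disk $\Delta$ around $0$ and apply the following result (\cite{ku}, \cite{pp}; see also \cite{mo}).

\begin{theo}[Kulikov, Persson--Pinkham]
A proper strictly semi-stable family of K3 surfaces over $\Delta$, whose special fiber has projective components, admits a bimeromorphic modification $\cX\to\Delta$, unchanged over $\Delta-0$, which has the same properties and trivial canonical bundle. If $N\neq0$, the special fiber $Y$ of $\cX$ is of one of two types.
\begin{enumerate}
\item[(II)] For $s=2$, it is a chain $V_0\cup\dots\cup V_m$, $m\geq1$, with elliptic double curves. The end components are rational. Every other component is ruled, not necessarily minimally, and its two double curves are sections of the ruling.
\item[(III)] For $s=3$, all components are rational, the double curves on each of them form a cycle of smooth rational curves, and the dual complex of $Y$ is a triangulated $2$-sphere.
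\end{enumerate}
\end{theo}

From now on $Y=\sum V_i$ is the special fiber of $\cX$, and (\ref{double}) refers to it. We have $K_{V_i}=V_i|_{V_i}=-D_i$. We take $\Delta$ so small that $Y$ is a deformation retract of $\cX$, and we identify their cohomology.

As observed in the erratum to \cite{sv}, $\cX$ comes from an algebraic space over $C$. Indeed, gluing it into a smooth compactification of the original family gives a Moishezon manifold, and these are algebraic spaces (\cite{ar2}, Theorem 7.3). After base change to $R$, its smooth locus is a weak N\'eron model in the category of algebraic spaces, and all of its $m_i$ are equal. Halle and Nicaise proved that, for a fixed volume form, the sum $\sum[V_i^\circ]\bL^{-m_i}$ is the same for all weak N\'eron models in that category (\cite{hn}, Prop.~7.1.4). So is $\min m_i$, because the virtual Poincar\'e polynomial of the sum has degree $4-2\min m_i$. Hence
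\begin{equation}\label{smooth}
\int_X=[Y_{sm}].
\end{equation}
Finally, A'Campo's formula (\cite{ac}) gives\footnote{One can also integrate $c_2(\Omega^1_{\cX/\Delta}(\log Y))$ over the homologous cycles $X_t$ and $\sum V_i$.}
\begin{equation}\label{euler}
\chi_{top}(Y_{sm})=\chi_{top}(X_t)=24.
\end{equation}

\section{The lattice of vanishing cycles.}\label{van}

\subsection{Fractional divisors supported on the special fiber.}

\begin{lm}\label{key}
Let $A=\sum a_iV_i$ be a $\bQ$-divisor on $\cX$ whose class in $H^2(V_i,\bQ)$ is integral for every $i$. Then the $a_i$ are all congruent modulo $\bZ$.
\end{lm}

\begin{proof}
Subtract the integral part of $A$ and, for this proof only, number the components so that $0\le a_1\le\dots\le a_v<1$. We must show that the $a_i$ are equal. Call $V_i$ {\it level} if $a_j=a_i$ for every $V_j$ that meets it.

{\it Step 1.} Put $B_i=A-\sum_{j>i}V_j$ for $0\le i\le v$. Since $p_g(V_i)=0$, there is a line bundle $L_i$ on $V_i$ with the class of $B_i|_{V_i}$. We claim that
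\begin{equation}\label{two}
\sum_{i=1}^v\chi(V_i,L_i)=2.
\end{equation}
We have $B_i-B_{i-1}=V_i$ and $K_{V_i}=V_i|_{V_i}$. So the Riemann--Roch theorem, written in terms of intersection numbers of compact divisors on $\cX$, reads
$$\chi(L_i)-\chi(\cO_{V_i})=\tfrac12\,B_iB_{i-1}V_i=\tfrac16\,\bigl(B_i^3-B_{i-1}^3-V_i^3\bigr).$$
The divisor $B_v-B_0=Y$ is principal, so $B_v^3=B_0^3$. Hence the sum in (\ref{two}) does not change if we replace $A$ by $0$. For $A=0$ we can take $L_i=\cO_{V_i}(-\sum_{j>i}V_j)$. These sheaves are the graded pieces of the filtration of $\cO_Y$ by the ideals of the subschemes $\bigcup_{j>i}V_j$. Thus the sum is $\chi(\cO_Y)=\chi(\cO_{X_t})=2$.

{\it Step 2.} Some component is level. Indeed, restricting $B_i-a_iY$ to $V_i$, we see that $L_i$ is numerically equivalent to $-\Theta_i$, where
$$\Theta_i=\sum_{j<i}(a_i-a_j)D_{ij}+\sum_{j>i}(1+a_i-a_j)D_{ij}.$$
By our numbering, $0\le\Theta_i\le D_i$. By (\ref{two}) there is an $i$ with $\chi(L_i)>0$, and then $L_i$ or $K_{V_i}\otimes L_i^{-1}$ has a nonzero section. The classes of these bundles are $-\Theta_i$ and $-(D_i-\Theta_i)$. Intersecting with an ample divisor on $V_i$, we get $\Theta_i=0$ or $\Theta_i=D_i$. In either case $\Theta_i$ has integral coefficients, so $V_i$ is level.

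{\it Step 3.} As $Y$ is connected, it remains to show that a component $V_j$ meeting a level component $V_i$ is level. The integral class $A|_{V_j}$ is represented by
$$G=\sum_{l\ne j}(a_l-a_j)D_{jl}.$$
The coefficients of $G$ lie in $(-1,1)$, so it is enough to show that they are integers. The coefficient along $D_{ji}$ is zero.

In type II, $D_j$ has at most one further component. Its coefficient is the intersection number of $G$ with a fiber of the ruling, which is an integer.

In type III, write $D_j=C_1+\dots+C_q$ in cyclic order, with $C_1\subset V_i$, and write $G=\sum g_cC_c$. The component of $Y$ that cuts out $C_2$ on $V_j$ meets $C_1$, hence meets $V_i$. Therefore $g_1=g_2=0$. For $1<c<q$ the number
$$G\cdot C_c=g_{c-1}+g_c\,C_c^2+g_{c+1}$$
is an integer. By induction, so is every $g_c$.
\end{proof}

\subsection{Tubes.}\label{ss.tubes}
Fix a rational component $V$ of $Y$; in type II take $V=V_0$. Let $Y'$ be the union of the other components, and put $D=V\cap Y'$. Thus $D$ is an elliptic curve in type II and a cycle of rational curves in type III. The Mayer--Vietoris coboundary $\partial$, followed by restriction, defines a map
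$$\tau:\ H^1(D)\stackrel{\partial}{\longrightarrow}H^2(Y)=H^2(\cX)\longrightarrow H^2(X_t)$$
with any coefficients. Classes in the image of $\partial$ vanish on $V$ and on $Y'$, hence on every component of $Y$.

\begin{pr}\label{tubes}
The map $\tau$ is an isomorphism from $H^1(D,\bZ)$ onto $I$.
\end{pr}

\begin{proof}
Let $\alpha\in H^1(D,\bZ)$. Since $X_t$ is homologous to $\sum V_i$, for every $x\in H^2(\cX,\bZ)$ we have
$$\tau(\alpha)\cdot x|_{X_t}=\sum_i(\partial\alpha)|_{V_i}\cdot x|_{V_i}=0.$$
Take for $x$ the class $\partial\alpha$, and then the class of the closure of a polarizing divisor. We find that $\tau(\alpha)$ is isotropic and orthogonal to $h$. It is also monodromy invariant, so it lies in $I$ by (S3). By (S2), the lattices $H^1(D,\bZ)$ and $I$ have the same rank. It therefore suffices to prove that $\tau$ is injective with coefficients in $\bF_p$, for every prime $p$. We use these coefficients in the rest of the proof.

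First, $\partial$ is injective, because $H^1(V)=H^1(Y')=0$. For $V$ this is clear. In type II, $Y'$ is simply connected by van Kampen's theorem: $V_m$ is simply connected, and for $0<i<m$ the group $\pi_1(V_i)$ is generated by loops in the section $V_i\cap V_{i+1}$. In type III, the components of $Y'$ are simply connected, so $H^1(Y')$ is the first cohomology group of its dual complex. This complex is a deformation retract of a sphere with one point removed.

Now suppose that $\tau(\alpha)=0$. Since $H^1(X_t)=0$, the Wang sequence shows that $H^2(\cX-Y)$ injects into $H^2(X_t)$. So $\partial\alpha$ vanishes on $\cX-Y$ and comes from
$$H^2(\cX,\cX-Y)\simeq H_4(Y)=\bigoplus_i\bF_p\,[V_i].$$
Write $\partial\alpha=\sum b_i[V_i]$ with $b_i\in\bZ$. This class vanishes modulo $p$ on every component, so Lemma \ref{key} applies to $\sum(b_i/p)V_i$. Thus the $b_i$ are all congruent modulo $p$, and $\partial\alpha$ is a multiple of $[Y]=0$. Hence $\alpha=0$.
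\end{proof}

We shall need the usual geometric description of $\tau$. The group $H^1(D,\bZ)$ is generated by the classes dual to simple loops $\ell$ in the smooth locus of $D$. In type III, a small circle around a node, on one of its branches, gives a generator. We write $\tau(\ell)$ for the image of such a class.

The map $\partial$ factors through $H^2(V,D)\simeq H_2(V-D)$, where it takes $\ell$ to the Leray tube $\gamma_0$, {\it i.e.}, the union of small circles normal to $D$ at the points of $\ell$. Since $\cX\to\Delta$ is a submersion along $V-D$, the torus $\gamma_0$ extends to a smooth family of tori $\gamma_t\subset X_t$ over a smaller disk. Their union is a closed submanifold, whose class restricts to $\partial\ell$ on $Y$ and to $[\gamma_t]$ on $X_t$. Therefore $\tau(\ell)=[\gamma_t]$.

\section{Computation of the motivic integral.}\label{mot}

\subsection{Volume of the nearby fiber.}
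Let $\omega$ be a generator of $\omega_{\cX/\Delta}$. It restricts to a holomorphic form $\omega_t$ on $X_t$, and to a form with logarithmic poles along $D_i$ on $V_i$. Put $\eta=\pm2\pi\ii\,\Res_D(\omega|_V)$, choosing the sign so that the residue formula reads $\int_{\gamma_0}\omega|_V=\int_\ell\eta$. Then
\begin{equation}\label{period}
\lim_{t\to0}\ [\omega_t]\cdot\tau(\ell)=\int_\ell\eta.
\end{equation}
Put $k=s-1$. The {\it deepest strata} of $Y$ are the double curves if $k=1$ and the triple points if $k=2$. Let $n$ be their number. Define a positive number $\mu$ by
$$\mu=\int_D\ii\,\eta\wedge\overline\eta\quad\text{if }k=1,\qquad\quad
\mu=\Bigl|\int_\ell\eta\,\Bigr|^2\quad\text{if }k=2,$$
where in the second case $\ell$ is a small circle around a node of $D$.

\begin{pr}\label{volume}
There is a generator $a$ of $F^2$ such that $a\cdot\tau(\ell)=\int_\ell\eta$ for all $\ell$, and
\begin{equation}\label{count}
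\ii^k\,(N^ka\cdot\overline a)=n\mu.
\end{equation}
\end{pr}

\begin{proof}
Let $t=e^{-2\pi y}$ and $a_y=e^{-\ii yN}[\omega_t]$. Since $N$ is skew-adjoint and kills $I$, we have $a_y\cdot\tau(\ell)=[\omega_t]\cdot\tau(\ell)$. By (\ref{period}) and Proposition \ref{tubes}, the linear form that $a_y$ defines on $I$ has a nonzero limit. The line $\bC a_y$ tends to $F^2$, which is not orthogonal to $I$. Hence $a_y$ itself tends to a generator $a$ of $F^2$, and $a$ has the stated periods. Moreover, as $N^{k+1}=0$,
\begin{equation}\label{vol1}
\int_{X_t}\omega_t\wedge\overline\omega_t=e^{2\ii yN}a_y\cdot\overline{a_y}
=\frac{(2y)^k}{k!}\,\ii^k\,(N^ka\cdot\overline a)+o(y^k).
\end{equation}

We now compute the same integral in local coordinates. A point lying on exactly $j+1$ components of $Y$ is the center of a coordinate polydisk in which $t=x_0\cdots x_j$ and
$$\omega=u\ \bigwedge_{1\le l\le j}\frac{dx_l}{2\pi\ii\,x_l}\ \wedge\bigwedge_{j<l\le 2}dx_l,$$
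with $u$ holomorphic. For $l\le j$ write $x_l=e^{2\pi\ii(\theta_l+\ii y\rho_l)}$. On $X_t$ we have $\rho_0+\dots+\rho_j=1$ and
$$\omega_t\wedge\overline\omega_t=(2y)^j\,|u|^2\prod_{1\le l\le j}d\theta_l\,d\rho_l\ \prod_{j<l\le 2}\ii\,dx_l\wedge d\overline x_l.$$
As $y\to\infty$, the range of $(\rho_1,\dots,\rho_j)$ tends to the standard simplex, of volume $1/j!$. At every interior point of the simplex, $x_0,\dots,x_j$ tend to $0$. Let $\varphi$ be a continuous function with compact support in the chart. By dominated convergence,
$$\int_{X_t}\varphi\,\omega_t\wedge\overline\omega_t=\frac{(2y)^j}{j!}\int_{x_0=\dots=x_j=0}\varphi\,|u|^2\prod_{j<l\le 2}\ii\,dx_l\wedge d\overline x_l\ +\ o(y^j).$$
Sum this over a partition of unity. The charts with $j<k$ contribute $o(y^k)$. Each deepest stratum $Z$ contributes $(2y)^k\mu_Z/k!+o(y^k)$. Here $\mu_Z$ equals $\int_Z\ii\,\eta_Z\wedge\overline{\eta_Z}$ if $k=1$ and $|\eta_Z|^2$ if $k=2$, and $\eta_Z$ is $(2\pi\ii)^k$ times the iterated residue of $\omega$ along $Z$, defined up to sign.

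All the $\mu_Z$ are equal to $\mu$, by the residue theorem on $\bP^1$. In type II, apply it to the general fiber of a ruled component: the residues along the two sections become opposite when both sections are identified with the base. In type III, apply it to a double curve: the residues at its two triple points agree up to sign, and any two triangles of the dual sphere are joined by a chain of adjacent triangles. Thus
\begin{equation}\label{vol2}
\int_{X_t}\omega_t\wedge\overline\omega_t=\frac{(2y)^k}{k!}\,n\mu+o(y^k).
\end{equation}
Formula (\ref{count}) follows from (\ref{vol1}) and (\ref{vol2}).
\end{proof}

In both of the cases below we use the fact that the map
\begin{equation}\label{onto}
H\to\operatorname{Hom}(I,\bZ)
\end{equation}
given by the cup product is surjective. This holds because $H$ is unimodular and $I$ is saturated.

\subsection{Type II degeneration.}
Here $Y$ has $n$ double curves, and the rulings identify all of them with $D$. By Proposition \ref{volume}, $a\cdot\tau(\alpha)=\pm\int_D\alpha\wedge\eta$ for $\alpha\in H^1(D,\bC)$. So $\tau$ carries $H^{1,0}(D)$ onto $I_\bC\cap a^\perp=I_\bC\cap F^1$. By Proposition \ref{tubes}, it is an isomorphism of integral Hodge structures. Hence $D\simeq E(X)$.

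Let $\delta_1,\delta_2$ be a basis of $I$. The numbers $p_j=a\cdot\delta_j$ form a basis of the period lattice of $\eta$, so $\mu=|p_1\overline p_2-p_2\overline p_1|$. Since $N$ is skew-adjoint with image $I_\bQ$, there is a $c\in\bQ$ such that
$$Nx=c\,\bigl((x\cdot\delta_1)\,\delta_2-(x\cdot\delta_2)\,\delta_1\bigr).$$
Then $|Na\cdot\overline a|=|c|\,\mu$, and (\ref{count}) gives $|c|=n$. By the surjectivity of (\ref{onto}), $NH=nI$. So $r_1=n^2$, by (\ref{index}).

Up to integral multiples of $\bL$, the class of a rational surface is $1+\bL^2$, and the class of a surface ruled over $D$ is $[D](1+\bL)$. Therefore, for some integer $b$,
$$[Y_{sm}]=\sum_i[V_i]-2n[D]=2(1+\bL^2)+(n-1)[D](1+\bL)-2n[D]+b\,\bL.$$
By (\ref{euler}), $b=20$. Substituting $n=\sqrt{r_1}$ and $D\simeq E(X)$, and using (\ref{smooth}), we obtain part (a) of Theorem \ref{main}.

\subsection{Type III degeneration.}
Here $Y$ has $n$ triple points. By Proposition \ref{tubes}, $I$ is generated by $\delta=\tau(\ell)$, where $\ell$ is a small circle around a node of $D$. Thus $\mu=|a\cdot\delta|^2$. Since $N^2$ is self-adjoint with image $I_\bQ$, there is a $c\in\bQ$ such that
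$$N^2x=c\,(x\cdot\delta)\,\delta.$$
Then $N^2a\cdot\overline a=c\mu$, and (\ref{count}) gives $c=-n$. By the surjectivity of (\ref{onto}), $N^2H=nI$. So $r_2=n$.

A triangulated sphere with $n$ faces has $3n/2$ edges and $n/2+2$ vertices. Therefore, for some integer $b$,
$$[Y_{sm}]=\sum_i[V_i]-2\cdot\frac{3n}{2}\,(1+\bL)+3n=\Bigl(\frac n2+2\Bigr)(1+\bL^2)+b\,\bL.$$
By (\ref{euler}), $b=20-n$. Together with (\ref{smooth}), this proves part (b) of Theorem \ref{main}. \qed

\end{document}
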